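\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\title{\bf Convexifying a Planar Polygon in 3D\\ from a Hull Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
Biedl et al.\ proved that a simple planar polygon of $n$ rigid links
can be made convex in 3D, without self-intersection, in $O(n)$ moves
computed in $O(n)$ time. We give a short, self-contained proof.
As in their algorithm, the links are gathered one by one into a convex
arch. We anchor the arch at a vertex of the convex hull, and each link
can then be lifted by rotations through $45^\circ$, $90^\circ$ and
$45^\circ$, whatever the shape of the polygon. No small parameters or
clearance computations are needed. The algorithm makes fewer than $5n$
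moves, and each turns at most four joints.
\end{abstract}

\section{Introduction}
A {\em polygon\/} $P=(v_0,\ldots,v_{n-1})$ is a cycle of segments
$v_iv_{i+1}$ of fixed lengths, connected at {\em joints\/} $v_i$, with
$v_n=v_0$. It is {\em simple\/} if it does not intersect itself.
To {\em convexify\/} $P$ is to carry it to a planar convex polygon by a
continuous motion that preserves lengths and simplicity.
Convex polygons have positive area and may have straight joints.
Their other joints we call {\em corners}.
We write $P[i,j]$ for the chain $(v_i,\ldots,v_j)$.

The main result of Biedl et al.~\cite{B} is that every simple planar
polygon can be convexified in 3D with $O(n)$ moves, in $O(n)$ time and
with at most four joints turning at once. We reprove this, with all three
bounds and with no general position assumption
(Theorem~\ref{main} and Lemma~\ref{count}).

\subsection{Background}
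Flipping pockets about their lids convexifies any simple planar polygon,
as de Sz.~Nagy showed in answer to a problem of Erd\H{o}s, but the number
of flips is not bounded in terms of $n$; see~\cite{DGOT}.
Convexification is even possible within the plane~\cite{CDR,S}, by deeper
arguments whose motions turn many joints at once.

The ``St.~Louis Arch'' algorithm of~\cite{B} collects the links into a
convex arch standing over the rest of the polygon. Its delicate part is
keeping these two pieces apart. The arch is reshaped in an auxiliary plane
at a small height $\epsilon$, and raising a vertex to that plane displaces
it sideways by up to $\delta$. Choosing $\epsilon$ and $\delta$ takes
several trigonometric estimates and, for linear time, a linear-time medial
axis algorithm. Further motions keep the feet of the arch strictly convex.
Aronov, Goodman and Pollack~\cite{AGP} gave a variant, simpler in some
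respects, in which the arch is always a quadrilateral. We know their
manuscript only through the survey~\cite{DO}, according to which its
lifting phase also needs a delicate argument.

From~\cite{B} we take the arch, the treatment of ``barbed'' polygons by
repeatedly straightening a quadrilateral, and the idea of amortizing those
moves, which is credited there to J.~Erickson. We prove what we need of
these from scratch. Our contribution is the lifting step. If one foot of
the arch is a hull vertex, the arch may safely dip through the original
plane behind that foot, and lifting reduces to the inequality
$1-\cos t\le\sin t$ (Lemma~\ref{lift}). The auxiliary plane, both small
parameters, the medial axis and the strict convexity motions all disappear.

\subsection{Measuring Complexity}
Following~\cite{B}, a {\em move\/} consists of a constant number of
simultaneous monotonic joint rotations, each about an axis fixed relative
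to some links of the chain. We use two kinds, both of which occur there.
A {\em hinge move\/} rotates a subchain rigidly about the line through its
endpoints, and turns two joints. In a {\em four-bar move}, four coplanar
joints divide the polygon into four rigid pieces, and each of these joints
turns monotonically about the normal to their plane.
Running time is counted in operations on real numbers.

\section{Convexifying a Planar Simple Polygon in 3D}
Let $P$ be a simple polygon in a horizontal plane $\Pi$.
Merge the links at any straight joints, and number the vertices so that
$p=v_0$ is lexicographically smallest. All we use about this choice is that,
in the original position,
\begin{equation}\label{ext}
\mbox{$p$ is not a convex combination of other points of $P$.}
\end{equation}
We establish the following conditions for $i=2,\ldots,n-1$ in turn.
\begin{enumerate}
\item[H1:] The polygon has been simple at all times so far.
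\item[H2:] $P[i,n]$ is in its original position in $\Pi$.
\item[H3:] The {\em arch\/} $P[0,i]$, closed by the chord $v_iv_0$, bounds
a convex polygon $A_i$ in a vertical plane.
\end{enumerate}
For $i=n-1$ the chord is the last link, so $P$ is then convex.
Step S0 gives the case $i=2$, and one round of Steps S1--S4 passes from
$i$ to $i+1$. In describing a round we write
$$q=v_i,\qquad r=v_{i+1},\qquad G=P[i+1,n].$$
The polygon thus consists of the arch, the link $qr$, and the chain $G$,
which does not move.

\subsection{S0}
Rotate $v_1$ by $90^\circ$ about the line $v_0v_2$. The two moving links
leave $\Pi$ at once, except for $v_0$ and $v_2$, so they hit nothing.
H1--H3 now hold, with $A_2$ a triangle.

\subsection{S1--S3: Lifting}
Suppose that $p,q,r$ are not collinear. (The other case is treated in
Section~\ref{col}.) Being convex, $A_i$ lies on one side of $\Pi$, which we
regard as the upper side. Make three hinge moves.
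\begin{enumerate}
\item[S1:] Rotate the arch by $45^\circ$ about $pq$, leaning it away from $r$.
\item[S2:] Rotate the arch and the link $qr$ together by $90^\circ$ about
$pr$, raising $q$.
\item[S3:] Rotate the arch about $pq$ by another $45^\circ$, in the same
sense as in S1.
\end{enumerate}
Afterwards $A_i$ and $\triangle pqr$ both lie in the vertical plane through
$pr$, on opposite sides of the line $pq$.

\begin{lemma}\label{lift}
The polygon is simple throughout S1--S3.
\end{lemma}
\begin{pf}
During S1, each point of the arch is either fixed on the axis or strictly
above $\Pi$, while the rest of the polygon lies in $\Pi$.
So S1 causes no collision.

For S2 and S3, use coordinates that travel with $\triangle pqr$.
Put $p$ at the origin, $r$ on the positive $x$-axis, and $q$ in the
half-plane $\{z=0,\ y>0\}$, with the $z$-axis initially pointing up.
Let $h$ be the signed distance from the plane spanned by $pq$ and the
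$z$-axis, with $h(r)<0$. In these coordinates the arch stays in
$\{z=h\ge0\}$ during S2, and turns down to $\{z=0,\ h\ge 0\}$ during S3.
It therefore remains in the wedge
$$W=\{\,0\le z\le h\,\}.$$
The link $qr$ meets $W$ only at $q$. It remains to show that $G$ meets $W$
only at $p$, and meets $qr$ only at $r$.

Once S2 has turned through an angle $t\in(0,\pi/2]$, a point $g=(x,y,0)$ of
$G$ has coordinates
$$g_t=(x,\ y\cos t,\ -y\sin t).$$
The same holds during S3, with $t=\pi/2$.
So $G$ meets the plane $z=0$ only on the $x$-axis, and hence meets $qr$
only at $r$. Now let $g\ne p$.

If $y>0$, then $z(g_t)<0$, so $g_t\notin W$.

If $y\le0$, then $h(g)<0$. For otherwise $-g$ would lie in
$\{z=0,\ y\ge0,\ h\le0\}$, which is the cone spanned by $q$ and $r$.
This would give $g+\lambda q+\mu r=0$ with $\lambda,\mu\ge0$, contrary
to~(\ref{ext}). The $xy$-projection of $g_t$ is at distance
$|y|(1-\cos t)$ from $g$, so
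$$h(g_t)\;<\;|y|(1-\cos t)\;\le\;|y|\sin t\;=\;z(g_t),$$
and again $g_t\notin W$.
\end{pf}

\subsection{Collinearity}\label{col}
If $p,q,r$ are collinear, then $qr$ is already in the plane of the arch,
and we skip S1--S3. By~(\ref{ext}), $p$ is not between $q$ and $r$.
If $r$ is between $p$ and $q$, then H1--H3 already hold for $i+1$, with
$A_{i+1}=A_i$, and the round ends. If $q$ is between $p$ and $r$, we go on
to S4. In this case $q$ is a corner of $A_i$, since otherwise the last link
of the arch would overlap $qr$.

\subsection{S4: Restoring Convexity}
Let $C$ be a convex polygon, $ab$ a segment of its boundary, and $r$ a point
in its plane, strictly on the far side of the line $ab$ from $C$.
Replacing $ab$ by the path $(a,r,b)$ gives a {\em barbed polygon\/} with
{\em base\/} $ab$ and {\em tip\/} $r$. We also allow a {\em flat\/} barb, in
which $r$ lies on the line $ab$ beyond an endpoint of the base that is a
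corner of $C$. That endpoint counts as reflex. The corners of $C$ other
than $a$ and $b$ are called {\em bends}. There is always at least one.

At this point of the round, $P[0,i+1]$ and the chord $rp$ form a barbed
polygon $B$ with $C=A_i$, base $pq$ and tip $r$. It lies in the vertical
plane $V$ through $pr$. Step S4 convexifies $B$ within $V$ by
Lemma~\ref{barb} below, holding the chord $rp$, and with it $G$, fixed.

By~(\ref{ext}), $G$ meets $V$ only in the ray from $p$ through $r$.
This ray consists of the chord and its extension past the tip.
Lemma~\ref{barb} keeps $P[0,i+1]$ simple and clear of both, except at $p$
and $r$. So there is no collision, and H1--H3 hold for $i+1$.
Subject to that lemma, we have proved:

\begin{theorem}\label{main}
Every simple planar polygon can be convexified in 3D by hinge moves and
four-bar moves.
\end{theorem}

The next two subsections supply the lemma, and Section~\ref{cx} bounds the
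number of moves and the running time.

\subsection{Convexifying Quadrilaterals}
\begin{lemma}\label{quad}
Let $(r,a,c,b)$ be a quadrilateral whose triangles $abr$ and $abc$ lie on
opposite sides of $ab$. Suppose that $\alpha_1=\angle bar$ and
$\alpha_2=\angle bac$ lie in $(0,\pi]$ and satisfy
$\pi<\alpha_1+\alpha_2<2\pi$, so that at most one triangle is flat.
Then lengthening the diagonal $ab$ straightens $a$ in one four-bar move,
ending at a nondegenerate triangle $rcb$. At all intermediate times, $a$ is
interior to $\triangle rcb$.
\end{lemma}
\begin{pf}
Increase $s=|ab|$ from its initial value $s_0$, keeping the triangles on
opposite sides. Let $s^*=\min(|ar|+|rb|,\ |ac|+|cb|)$, which exceeds $s_0$
because $\alpha_1,\alpha_2>0$. For $s_0<s<s^*$ both triangles are
nondegenerate. At $s^*$ one $\alpha_j$ is $0$ and the other is less than
$\pi$. So there is a first $s_1\in(s_0,s^*)$ at which
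$\alpha_1+\alpha_2=\pi$, and we stop there. For $s_0<s<s_1$ the three angles
$\alpha_1$, $\alpha_2$ and $2\pi-\alpha_1-\alpha_2$ around $a$ are all less
than $\pi$, so $a$ is interior to $\triangle rcb$.

We check that the four joints turn monotonically. The angles at $r$ and $c$
increase with $s$. Put $\beta_1=\angle abr$ and $\beta_2=\angle abc$.
Differentiating the law of cosines with respect to $s$ gives
$\alpha_j'=-(\cot\beta_j)/s$ and $\beta_j'=-(\cot\alpha_j)/s$. Hence
$$(\alpha_1+\alpha_2)'=-\frac{\sin(\beta_1+\beta_2)}{s\sin\beta_1\sin\beta_2},
\qquad
(\beta_1+\beta_2)'=-\frac{\sin(\alpha_1+\alpha_2)}{s\sin\alpha_1\sin\alpha_2}.$$
On $(s_0,s_1)$ we have $0<\beta_1+\beta_2<\pi<\alpha_1+\alpha_2<2\pi$.
So the angle at $a$ decreases and the angle at $b$ increases.
\end{pf}

\subsection{Convexifying Barbed Polygons}
\begin{lemma}\label{barb}
A barbed polygon $B$ with tip $r$ and $k$ bends can be convexified in its
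plane by some number $m\le k$ of four-bar moves, leaving at most $k-m+2$
corners other than $r$. Once the motion has begun, $B$ is simple and avoids
the extensions past $r$ of its two sides at $r$.
\end{lemma}
\begin{pf}
We use induction on $k$. If neither end of the base $ab$ is reflex, then
$B$ is convex, and its corners are among $r$, $a$, $b$ and the bends.
Take $m=0$.

Otherwise, say $a$ is reflex. Follow the boundary of $C$ from $a$, away from
the base, to the first bend $c$, and let $R$ be the rest of the way from $c$
to $b$. Apply Lemma~\ref{quad} to $(r,a,c,b)$, carrying $R$ rigidly with the
segment $cb$.

If $k=1$, then $R$ is the segment $cb$. If $k>1$, then $R$ and $cb$ bound a
convex polygon $C'$, which the line $cb$ separates from $r$. Indeed, if $a$
is a corner of $C$, then $C'$ is $C$ with $\triangle abc$ cut off, and $r$
is on the same side of $cb$ as $a$ because $a\in\triangle rcb$.
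If $a$ is not a corner, then $C'=C$ and the lines $cb$ and $ab$ coincide.

During the move $\triangle rcb$ is nondegenerate, so the line $cb$ continues
to separate it from $R$. The path $(c,a,r,b)$ is simple, lies in this
triangle, and touches the line only at $c$ and $b$. Hence $B$ is simple.
The extensions of $ar$ and $br$ past $r$ leave the triangle immediately and
head away from the line $cb$, so they miss $B$.

If $k=1$, the move ends with $B$ a triangle, and the claim holds with $m=1$.
If $k>1$, it ends with $B$ barbed, with convex part $C'$, base $cb$, the same
tip, and $k-1$ bends. The induction hypothesis completes the proof.
\end{pf}

\subsection{Complexity of the Algorithm}\label{cx}
\begin{lemma}\label{count}
The algorithm makes at most $5n-14$ moves, each turning at most four joints,
and runs in $O(n)$ time and space.
\end{lemma}
\begin{pf}
There are $n-3$ rounds, and so at most $1+3(n-3)$ hinge moves.
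Let $k_i$ be the number of corners of $A_i$ other than $v_0$ and $v_i$, and
let $m_i$ be the number of four-bar moves in round $i$.
Lemma~\ref{barb} gives $k_{i+1}\le k_i-m_i+2$, and this also holds for a
round that ends without moving. Since $k_2=1\le k_{n-1}$, summing yields
$\sum m_i\le2(n-3)$. The total is at most $5n-14$.

Merging straight joints and finding $p$ take one scan. Keep the bends in a
double-ended queue, with coordinates in a frame attached to the convex part
$C$, and record the position of this frame in space. A hinge move changes no
stored bend. A four-bar move removes one bend from an end of the queue and
leaves the others fixed in the frame. The new positions of $r$, $p$ and the
frame follow from the triangle $rcb$, whose side lengths are known. At the
end of a round, at most two new bends are added at the ends of the queue.
Thus each move and each round costs $O(1)$ time.
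\end{pf}

\section{Open problems}
\begin{enumerate}
\item How far can the factor $5$ in Lemma~\ref{count} be lowered?
\item Polygons in 3D with a simple orthogonal projection can be
convexified~\cite{CKMST}. Can the lifting step be adapted to do this in
$O(n)$ moves? Lemma~\ref{lift} relies on $G$ being planar.
\end{enumerate}

\end{document}
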